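\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=0.75in]{geometry}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\hel}{\mathsf{h}^2}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Memory Required for Universal Sequential Probability Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
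\maketitle

\begin{abstract}
We determine how many states a sequential probability assignment needs in order to come within $\epsilon$ bits per symbol of the best $S$-state model on every individual sequence. This answers a question raised by Merhav and Feder in 1998. For deterministic machines the answer is $S^{\Theta(S/\epsilon)}$, down to values of $\epsilon$ of size $S^{-\Theta(S)}$; below that scale, the number of states is polynomial in $1/\epsilon$, of degree $S^{\Theta(S)}$. For machines with random transitions the answer is $(S/\epsilon)^{\Theta(S)}$. At a finite length $n$, once $S$ exceeds a constant times $\log n/\log\log n$, the optimal product of deterministic memory and regret is $\Theta(nS\log S)$. In particular, when $S$ is a power of $n$, matching the regret of a Bayesian mixture takes memory linear in the data. We also settle the deterministic problem under Hamming loss. The converse rests on a coupling that correlates a block of data with a hidden finite-state model while leaving the predictor's memory exactly independent of that model.
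\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{ince} the work of Ziv and Lempel \cite{ZL78}, a scheme for individual sequences has been called universal if it asymptotically matches every finite-state machine. Such schemes are known for prediction \cite{FMG92}, for general sequential decisions \cite{MF93}, and for sequential probability assignment (SPA) under log loss \cite{WMF94}. Sagan and Weissman \cite{SW24} recently showed that each member of a large family of LZ78-based SPAs is universal in this sense. Their SPAs keep a tree with up to order $n/\log n$ nodes after $n$ symbols. They observe that context-tree weighting \cite{WST95} uses a bounded number of nodes, but competes with a smaller class.

A universal scheme is thus allowed far more memory than the machines it is compared with. How much of that memory is necessary? Merhav and Feder pose this problem at the end of their survey \cite{MF98}: when the comparison class consists of finite-state predictors, how many states must the universal predictor have to keep its redundancy below a given level?

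The problem has been studied for much simpler comparison classes. Rajwan and Feder \cite{RF00}, Meron and Feder \cite{MeF04}, and Ingber and Feder \cite{IF06} bound the regret of $K$-state machines against constant predictors, and \cite{MeF04} also treats Markov predictors of fixed order. Dar and Feder \cite{DF11} consider real-valued sequences, and Gagie \cite{Gag09} bounds the memory of one-pass compressors in terms of empirical entropy. See \cite{BOS24} for a survey. A Markov class with $S$ contexts can be matched to within $\epsilon$ by keeping counts, in $O(S\log(S/\epsilon))$ bits, so no larger lower bound can come from such a class. For general $S$-state machines, the best upper bound we know of at moderate $\epsilon$ is the standard one of $O(S\log(S/\epsilon)/\epsilon)$ bits. It is obtained by storing a block of data and mixing over all the machines.

Also related is prediction with expert advice under a memory constraint \cite{SWXZ22,PZ22,PR23,WZZ23}. Peng and Rubinstein \cite{PR23} give a randomized algorithm whose memory is polylogarithmic in the number of experts and the horizon. Peng and Zhang \cite{PZ22} and Woodruff, Zhang, and Zhou \cite{WZZ23} prove lower bounds that apply to deterministic algorithms. There, the adversary sets the loss or the advice of each expert separately. In our problem it supplies one symbol per step, and this symbol determines the losses of all $S^{\Theta(S)}$ machines, so those bounds do not carry over.

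In this paper, we answer the question for the full class of $S$-state machines. A deterministic SPA needs $\Theta(S\log S/\epsilon)$ bits of memory, unless $\epsilon$ is so small that it is cheaper to keep counts for every machine. This is the size of a data block just long enough to identify the best machine, so up to a constant factor no summary of the data is better than the data itself. Random transitions remove this obstacle: $\Theta(S\log(S/\epsilon))$ bits, the cost of writing down one model, are then necessary and sufficient.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:results} states the results. The deterministic lower bound is developed in Section~\ref{sec:lower}, and the SPAs that attain it in Section~\ref{sec:upper}. Section~\ref{sec:random} treats randomized machines, and Section~\ref{sec:conclusion} lists what remains open. Full proofs are in the appendices.

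\section{General Notation and Conventions}\label{sec:notation}
\textbf{Sequences}. The alphabet $\Acal$ has fixed size $A\ge2$ and contains $\{0,1\}$. We write $\xv$ for an infinite individual sequence, $x^n$ for its first $n$ symbols, and $[K]=\{1,\dots,K\}$.

\textbf{SPAs}. An SPA $q$ gives a probability vector $q(\cdot|x^{t-1})$ on $\Acal$ for every past $x^{t-1}$. Its log loss is $\ell_q(x^n)=\sum_{t\le n}\log(1/q(x_t|x^{t-1}))$. If SPAs $p_j$ are given weights $w_j$ of sum at most one, their Bayesian mixture has loss at most $\ell_{p_j}+\log(1/w_j)$, for every $j$ and at every length.

\textbf{Information measures}. We use $\log$ for base $2$ and $\ln$ for base $e$. Entropy, mutual information, and relative entropy $D$ are in bits, and $D_e$ is relative entropy in nats. The squared Hellinger distance is $\hel(\theta,v)=\sum_a(\sqrt{\theta_a}-\sqrt{v_a})^2$. It is at most $\min\{2,D(\theta\|v)\}$.

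\textbf{Constants}. The positive constants $c,C,S_0,\epsilon_0$, and those in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $A$. We assume throughout that $S\ge S_0$ and $0<\epsilon\le\epsilon_0$.

\section{The Memory Required for Universality}\label{sec:results}
\subsection{Finite-State SPAs and Their Regret}
\begin{definition}[Finite-State SPA]
A $K$-state SPA has an initial state $s_1\in[K]$, predicts by $q(\cdot|x^{t-1})=f(s_t)$, and updates by $s_{t+1}=g(s_t,x_t)$. The set of these SPAs is $\Fcal_K$. In a \emph{time-varying} $K$-state SPA, $f$ and $g$ may also depend on $t$. In a \emph{randomized} $K$-state SPA, $s_1$ is random and $s_{t+1}$ is drawn from a fixed distribution indexed by $(s_t,x_t)$. Its loss is averaged over these draws, with the sequence fixed in advance. In all cases the \emph{memory} is $\log K$ bits.
\end{definition}

\begin{definition}[Memory for Regret $\epsilon$]
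The regret of $q$ against $S$ states is
\[\Reg_S(q,x^n)=\ell_q(x^n)-\min_{p\in\Fcal_S}\ell_p(x^n).\]
Let $B(S,\epsilon)$ be the least memory of a finite-state SPA with $\limsup_n\frac1n\Reg_S(q,x^n)\le\epsilon$ for every $\xv$. Let $B^{\rm rand}(S,\epsilon)$ be the same quantity for randomized SPAs. Let $B_n(S,\epsilon)$ be the least memory of a time-varying SPA with $\Reg_S(q,x^n)\le\epsilon n$ for every $x^n$.
\end{definition}

\subsection{Main Results}
\begin{theorem}[Deterministic SPAs]\label{thm:main}
We have
\begin{equation}\label{eq:main}
c\min\Big\{\frac{S\log S}{\epsilon},\ S^{cS}\log\frac1\epsilon\Big\}\le B(S,\epsilon)\le C\min\Big\{\frac{S\log S}{\epsilon},\ S^{CS}\log\frac1\epsilon\Big\}.
\end{equation}
The same bounds hold for $B_n(S,\epsilon)$ whenever $n\ge CS\log(S/\epsilon)/\epsilon$.

Proof sketch (full proof in Appendices~\ref{app:lower} and~\ref{app:upper}):
\textup{For the lower bound, we build a random sequence that looks uniform to the predictor, block by block, although a fixed $S$-state machine predicts it better than chance. For the upper bound, we restart a mixture over all machines in every block. A short list of parameter values, carried between blocks, avoids the cost of relearning them.}
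\end{theorem}

In particular, for $\epsilon\ge S^{-cS/2}$ the least number of states is $S^{\Theta(S/\epsilon)}$. Since $B_n$ allows time-varying machines, the lower bound holds even with a free clock and unlimited computation.

\begin{theorem}[Randomized SPAs]\label{thm:random}
$B^{\rm rand}(S,\epsilon)=\Theta(S\log(S/\epsilon))$.

Proof sketch (full proof in Appendix~\ref{app:random}):
\textup{The machine follows one model and tests the others, one at a time, on sparsely sampled pieces of the sequence. With a randomly chosen sampling rate, these tests predict the near future on every sequence. The converse is a rate-distortion argument.}
\end{theorem}

An unconstrained mixture has regret $O(S\log n)$. The next result shows what it costs to approach that figure, and that the cost changes sharply at $S=\Theta(\log n/\log\log n)$.

\begin{corollary}[Memory--Regret Trade-off]\label{cor:tradeoff}
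There is a constant $C'$ such that the following hold for large $n$.
\begin{enumerate}
\item If $S\ge C'\log n/\log\log n$ and $C'S\log n\le\Rcal\le\epsilon_0n$, the least memory of a deterministic SPA with regret at most $\Rcal$ on all of $\Acal^n$ is $\Theta(nS\log S/\Rcal)$.
\item If $S=o(\log n/\log\log n)$, regret $C'S\log n$ is attained with $n^{o(1)}$ bits.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\epsilon=\Rcal/n$, taking $\Rcal=C'S\log n$ in the second case. The condition on $n$ holds because $S/\epsilon\le n$. In the first case $S^{cS}\ge n\ge S\log S/\epsilon$. In the second, $S^{CS}=n^{o(1)}$.
\end{proof}
For $S=\lfloor n^\alpha\rfloor$ with $0<\alpha<1$, regret of order $S\log n$ therefore requires memory linear in $n$.

The method also covers the setting of \cite{FMG92}, where the loss at time $t$ is the probability $1-q(x_t|x^{t-1})$ of a wrong guess.

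\begin{theorem}[Hamming Loss]\label{thm:hamming}
Let $A=2$, and define $B$ and $B_n$ with Hamming loss in place of log loss. Then \eqref{eq:main} holds with $S\log S/\epsilon^2$ in place of $S\log S/\epsilon$. It also holds for $B_n(S,\epsilon)$ whenever $n\ge CS\log S/\epsilon^2$.
\end{theorem}

\begin{remark}[Some Comparisons]
The classical regret bound for LZ78 against $S$ states is $O(n\log(S\log n)/\log n)$ \cite{ZL78,PWZ92}. Restarting LZ78 periodically therefore guarantees regret $\epsilon$ with $(S/\epsilon)^{O(1/\epsilon)}$ bits. Approximating $S$-state machines by Markov models of order $O(\log S/\epsilon)$, as in \cite{FMG92,MF93,SW24}, gives $S^{O(1/\epsilon)}\log(1/\epsilon)$ bits. Both figures are exponential in $1/\epsilon$, whereas the optimum is at most linear. On the other hand, our upper bounds concern memory only. Unlike the SPAs of \cite{SW24}, our constructions are not fast.
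\end{remark}

\section{Concealing a Model from a Finite-State SPA}\label{sec:lower}
\subsection{A Family of Table Machines}
We need $S$-state machines that hold order $S\log S$ secret bits and use them to guess a constant fraction of the input. Table lookup is a standard way to store that many bits in an automaton (cf.~\cite{IT97}), and parities are the usual hard instances for bounded memory \cite{Raz16}. We combine the two.

\begin{construction}[Table Machine]\label{con:table}
Let $k$ be the largest integer with $12\cdot4^k\le S$, and let $W=4^k$, so that $kW=\Theta(S\log S)$. Identify the field $\Fbb=\mathrm{GF}(2^{k+1})$ with $\{0,1\}^{k+1}$ through a basis, with coordinates $0,\dots,k$.

The binary input is cut into \emph{records} of $4k+1$ bits. A record consists of an \emph{address} $w\in\{0,1\}^{2k}$, a \emph{multiplier} $\xi\in\Fbb$, and $k$ \emph{label} bits. A \emph{key} $\gamma=(\tau,\pi)$ consists of a table $\tau:\{0,1\}^{2k}\to\Fbb$ and a parity bit $\pi$. On each record, the machine with key $\gamma$ does the following:
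\begin{enumerate}
\item It reads $w$ and $\xi$, and forms $u=\tau(w)\xi$.
\item It replaces $\pi$ by $\pi+u_0$ (modulo $2$).
\item It guesses $\pi+u_j$ for the $j$th label, $j=1,\dots,k$.
\end{enumerate}
\end{construction}

Besides $\pi$, the state is a proper prefix of the address (fewer than $W$ values), a table entry together with a proper prefix of the multiplier (fewer than $4W$), or the string of pending guesses (fewer than $W$). So at most $12W\le S$ states are used.

The keys form an additive group $\Gamma$, of size $N=2^{(k+1)W+1}$. We also put $N_0=2^{kW/4}$. Both numbers are $S^{\Theta(S)}$.

A \emph{block} of $R$ records has $r=kR$ labels and length $m=(4k+1)R\le5r$. We write it as $(\omega,X)$. Here $\omega$ lists the addresses and multipliers, and $X\in\{\pm1\}^r$ lists the labels as signs. Let $\chi_i(\gamma)\in\{\pm1\}$ be the guess for $X_i$ made by the machine that starts the block with key $\gamma$. For fixed $\omega$ the guesses are linear in the key, so each $\chi_i$ is a character of $\Gamma$.

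\subsection{Concealment and Regret}
\begin{definition}[Concealment]\label{def:conceal}
Correlation $\rho>0$ can be \emph{concealed from $K$ states in $R$ records} if, for every map $\Phi$ from blocks to $[K]$, there is a joint law of $(\gamma,\omega,X)$ such that:
\begin{enumerate}
\item[(C1)] the block $(\omega,X)$ is uniformly distributed;
\item[(C2)] $\gamma$ is uniform on $\Gamma$ and independent of $(\omega,\Phi(\omega,X))$;
\item[(C3)] $\Ebb\sum_{i=1}^r\chi_i(\gamma)X_i\ge\rho r$.
\end{enumerate}
\end{definition}

The map $\Phi$ stands for the predictor's state at the end of the block. Because the independence in (C2) is exact, one key can be used forever without the predictor learning it.

\begin{lemma}[Concealment Forces Regret]\label{lem:reduction}
Suppose $\rho$ can be concealed from $K$ states in $R$ records, and let $n\ge m$. Then every time-varying $K$-state SPA has regret at least $\rho^2n/40$ on some $x^n$. Every $q\in\Fcal_K$ has $\limsup_n\frac1n\Reg_S(q,x^n)\ge\rho^2/20$ on some ultimately periodic sequence. Under Hamming loss, the corresponding bounds are $\rho n/20$ and $\rho/10$.
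\end{lemma}

\subsection{Two Concealment Lemmas}
The first lemma is the main step. It hides the key from any memory that is a small constant fraction of the block.

\begin{lemma}[Short Blocks]\label{lem:short}
Let $1/N_0\le\beta^2\le10^{-8}$ and $R=\lfloor W/(100\beta^2)\rfloor$. If $\log K\le10^{-7}r$, then $\beta/2$ can be concealed from $K$ states in $R$ records.

Proof sketch (full proof in Appendix~\ref{app:lower}):
\textup{Let $Y$ be a noisy copy of the guesses of a random key, with bias $\beta$. The block is too short to identify the key, so $Y$ is nearly uniform. Given the value of $\Phi$, the labels $X$ are also nearly uniform. We couple $X$ to $Y$ one label at a time. This changes a small fraction of the labels, but that fraction may be much larger than $\beta$. The changes do little harm because each is made knowing only the labels seen so far, which typically predict the machine's guess with bias $O(\beta)$.}
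\end{lemma}

The sequential coupling is that of Marton \cite{Mar96}, and the near-uniformity of $Y$ is a soft-covering estimate in the spirit of \cite{HV93}. The lower bound of \cite{WZZ23} also alters an input while preserving what the memory records.

The second lemma covers very small $\epsilon$.

\begin{lemma}[Long Blocks]\label{lem:long}
Let $r=kR\ge4N^2$. If $\log K\le\frac{N_0}{32}\log r-2$, then $1/(16r^3)$ can be concealed from $K$ states in $R$ records.

Proof sketch (full proof in Appendix~\ref{app:lower}):
\textup{The correlations of the block with all the keys have more entropy than the memory can hold. Some of them remain uncertain given $\Phi$, and we tilt that uncertainty in favor of the key.}
\end{lemma}

\section{SPAs with Optimal Memory}\label{sec:upper}
Fix a block length $m$. Let $\Fcal_S^m\subset\Fcal_S$ consist of the SPAs whose prediction vectors are each proportional to a vector in $[m+1]^A$. Then
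\[\Lambda:=\log|\Fcal_S^m|=O(S\log(Sm)).\]
Replacing a probability vector $\theta$ by the one proportional to $(\lfloor m\theta_a\rfloor+1)_a$ multiplies each entry by at least $m/(m+A)$. So restricting the comparison to $\Fcal_S^m$ costs $O(n/m)$ over $n$ symbols.

\begin{construction}[Restarted Mixture]\label{con:restart}
In each block of $m$ symbols, use a fresh uniform mixture over $\Fcal_S^m$.
\end{construction}

This standard scheme pays $\Theta(S\log m)$ per block to relearn the prediction vectors, which is too much when $1/\epsilon$ is superpolynomial in $S$. To avoid this cost, we remember vectors that were useful earlier, an idea related to \cite{BW02}.

\begin{construction}[Dictionary SPA]\label{con:dictionary}
Group the blocks into \emph{phases} of $\lceil\log m\rceil$ blocks. At the start of a phase, let the dictionary $\Dcal$ contain only the uniform vector. After each block, find a member of $\Fcal_S^m$ with the least loss on that block, and add its $S$ prediction vectors to $\Dcal$. Within a block, use a fresh equal-weight mixture of the following two SPAs.
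\begin{enumerate}
\item[I.] The uniform mixture, over pairs $(p,p')\in(\Fcal_S^m)^2$, of the SPA whose prediction is proportional to $\sqrt{p(\cdot|x^{t-1})\,p'(\cdot|x^{t-1})}$.
\item[II.] A mixture of $S$-state SPAs, in which the transition function and the initial state are uniform. Independently for each state, choose $v\in\Dcal$ and $j\in\{0,\dots,\lceil\log m\rceil\}$ uniformly, and give $d\in\mathbb Z^A$ the weight $\prod_a\frac14(1+|d_a|)^{-2}$. The state's prediction is proportional to $\big((\lceil\sqrt{2^jv_a}\,\rceil+d_a)^2\big)_a$. Choices that give the zero vector are discarded.
\end{enumerate}
\end{construction}

\begin{lemma}[Regret of the Dictionary SPA]\label{lem:dictionary}
If $S\le m\le2^{2S^2}$, Construction~\ref{con:dictionary} has regret $O\big(\frac nmS\log S+S\log m\big)$ on every $x^n$. It uses $O(m+S\log^2m)$ bits.

Proof sketch (full proof in Appendix~\ref{app:upper}):
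\textup{Compare the reference model with the best model for the block. If their predictions are far apart, their geometric mean beats the reference, and part I wins outright; this is similar to the mechanism behind star aggregation \cite{Aud07}. If they are close, the dictionary receives accurate copies of the reference's prediction vectors, which part II can reuse cheaply.}
\end{lemma}

\section{Randomized SPAs}\label{sec:random}
The upper bound in Theorem~\ref{thm:random} comes from a rule for choosing among experts. It uses very small transition probabilities, as do the machines of Hellman and Cover \cite{HC70}. It also uses a random time scale, as in the prediction results of Drucker \cite{Dru13} and of Qiao and Valiant \cite{QV19}.

\begin{construction}[Random-Scale Selection]\label{con:select}
There are $N$ experts. Expert $e$ has loss $u_e(i)\in\{0,1/Q,\dots,1\}$ in round $i$, fixed in advance. Given $0<\delta<1$, let $M=\lceil72N/\delta^2\rceil$ and $R=NM$.
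\begin{enumerate}
\item Draw $j$ uniformly from $[M]$, and let $\alpha=(RM^2)^{-j}$. Draw a counter uniformly from $\{0,\dots,R-1\}$.
\item In each round, follow the current \emph{leader}. Also observe the loss of the expert $e$ for which the counter lies in $[(e-1)M,eM)$.
\item At the end of the round, \emph{mark} it with probability $\alpha$. If it is marked, add the observed loss to that expert's score and advance the counter modulo $R$.
\item When the counter returns to $0$, a \emph{sweep} ends. The first expert with the least score in that sweep becomes the leader, and scores are reset.
\end{enumerate}
\end{construction}

Only $j$, the counter, the current score, the best score so far with its owner, and the leader are stored. This takes $O(\log(NQ/\delta))$ bits.

\begin{lemma}[Regret of Random-Scale Selection]\label{lem:select}
Over $T$ rounds, the expected loss of the leaders is at most $\min_e\sum_{i\le T}u_e(i)+\delta T+O_{N,\delta}(1)$.

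Proof sketch (full proof in Appendix~\ref{app:random}):
\textup{Decompose each loss sequence by frequency. Slow components change little between a test and its use, and fast components average out. Any given frequency is neither slow nor fast for at most one value of $j$.}
\end{lemma}

The additive term is very large. The lemma addresses the asymptotic question only, and does not improve the finite-horizon regret of \cite{PR23}.

\section{Conclusion}\label{sec:conclusion}
We found the memory needed to compete with all $S$-state models on individual sequences. A deterministic SPA must keep as many bits as a block of data that identifies the model, until $\epsilon$ is as small as $S^{-\Theta(S)}$. A randomized SPA needs only as many bits as the model itself.

Several questions remain. We have not optimized any constants, and in the regime of very small $\epsilon$ the exponents $c$ and $C$ in \eqref{eq:main} differ. The trade-off between memory and regret for randomized SPAs at a finite length is open. It is also natural to ask how close a linear-time SPA, such as those built on LZ78, can come to the optimal memory.

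\appendices
\section{Proofs: Concealment and the Lower Bounds}\label{app:lower}
All hard sequences are binary. If $A>2$, the reference machines give probability zero to the other letters, and any probability that $q$ gives them only increases its loss.

\subsection{Concealment Forces Regret}
\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $p_\gamma\in\Fcal_S$ be the table machine that predicts address and multiplier bits uniformly and gives probability $(1+\rho/2)/2$ to each guessed label. Note that $\rho\le1$, and that $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. Under (C3), the expected loss of $p_\gamma$ on a block is therefore at most
\begin{equation}\label{eq:gain}
m-r\Big(\frac{\rho^2}2-\frac{\rho^2}4\Big)\le m-\frac{m\rho^2}{20}.
\end{equation}

Fix a time-varying $K$-state SPA $q$, and draw an initial key uniformly. We generate the sequence block by block. At each block boundary we maintain the invariant that the current key, with its updated parity, is uniform and independent of the state of $q$.

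Suppose $q$ starts a block in state $s$. Let $\Phi$ map this block to the state of $q$ at its end. Draw the block from the law in Definition~\ref{def:conceal} for $\Phi$, conditioned on the current key. By the invariant, the key and the block have that joint law given $s$.

By (C1), the block is uniform given $s$, so the expected loss of $q$ on it is at least $m$. The reference satisfies \eqref{eq:gain}. For fixed $\omega$, the key after the block is a bijective function of the key before it. So (C2) shows that the new key is uniform and independent of the new state of $q$, which restores the invariant.

Draw the symbols after the last full block from the reference itself. They contribute a relative entropy, which is nonnegative, to the expected regret. Hence some $\gamma$ and $x^n$ satisfy
\begin{equation}\label{eq:finite}
\ell_q(x^n)-\ell_{p_\gamma}(x^n)\ge\lfloor n/m\rfloor\, m\rho^2/20\ge\rho^2n/40.
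\end{equation}

Now let $q\in\Fcal_K$. If $q$ gives probability zero to some finite binary string, its regret is infinite on every extension of that string. Otherwise, consider the reachable part of the product automaton of $q$ and $p_\gamma$ on binary inputs, with each edge weighted by the difference of the two losses. Every path splits into simple cycles and a path of bounded length. Since $\Gamma$ is finite and \eqref{eq:finite} holds for all $n\ge m$, for some $\gamma$ there is a cycle of mean weight at least $\rho^2/20$. Reaching this cycle and repeating it gives the required sequence.

Under Hamming loss, let the reference output its guesses on labels and $0$ elsewhere. Its expected loss per block is at most $m/2-\rho r/2\le m/2-\rho m/10$, while that of $q$ is $m/2$. Fill the last partial block with uniform bits. The rest is unchanged.
\end{proof}

\subsection{The Difference of Two Keys}\label{app:difference}
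Let $\omega$ be uniform, and let $\Delta=(\tau,\pi)$ be an independent uniform key. Let $z$ be the fraction of addresses at which $\tau$ vanishes. Then $zW$ is $\mathrm{Binomial}(W,2^{-k-1})$, and a union bound gives
\begin{equation}\label{eq:ztail}
\Pbb(z>1/2)\le2^W2^{-(k+1)W/2}=2^{-(k-1)W/2}.
\end{equation}

Call a record \emph{null} if $\tau$ vanishes at its address. A \emph{stretch} is the possibly empty run of null records at the start of the block or after a non-null record.

On a non-null record, $u=\tau(w)\xi$ is uniform on $\Fbb$. The new parity and the $k$ guesses are then independent uniform bits, independent of the past. On a null record the parity is unchanged, and all guesses equal it. This proves the following property.
\begin{enumerate}
\item[(P)] Given $\tau$ and the addresses, $\chi_i(\Delta)$ is constant on each stretch. These constants, and the values of $\chi_i(\Delta)$ on non-null records, are independent uniform signs.
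\end{enumerate}
Given $\tau$ alone, the records are null independently with probability $z$. For $z<1$, extend the sequence of records indefinitely. The stretch lengths $L_1,L_2,\dots$ are then i.i.d., with $\Pbb(L=l)=(1-z)z^l$ for $l\ge0$. The block meets only the first $R$ stretches, the last one possibly in part.

\subsection{Short Blocks}
Given $\omega$, let $\gamma$ be uniform. Given also $\gamma$, let $Y_1,\dots,Y_r$ be independent signs with means $\beta\chi_i(\gamma)$. Write $Q_\omega$ for the law of $Y$ given $\omega$, and $U$ for the uniform law on $\{\pm1\}^r$.

\begin{lemma}[Soft Covering]\label{lem:cover}
For $\beta$ and $R$ as in Lemma~\ref{lem:short}, and uniform $\omega$, we have $\Ebb D_e(Q_\omega\|U)\le13\beta^4r$.
\end{lemma}
\begin{proof}
Put $b=\beta^2$, $y=bk$, and $\lambda=R/W$. Then $1/200\le b\lambda\le1/100$ and $r=k\lambda W$. By Jensen's inequality and the identity $\chi_i(\gamma)\chi_i(\gamma')=\chi_i(\gamma+\gamma')$,
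\begin{equation}\label{eq:chisq}
D_e(Q_\omega\|U)\le\ln\sum_x\frac{Q_\omega(x)^2}{U(x)}=\ln\Ebb_\Delta V,\qquad V:=\prod_{i=1}^r(1+b\chi_i(\Delta)).
\end{equation}
By (P), a non-null record contributes a factor of mean one. A stretch of length $l$ contributes a factor of mean $\frac12((1+b)^{kl}+(1-b)^{kl})\le\cosh(yl)$. Thus
\begin{equation}\label{eq:cosh}
\Ebb[V\mid\tau,\text{addresses}]\le\prod_{\text{stretches}}\cosh(y\cdot\text{length}).
\end{equation}

\textbf{Case 1: $y\le1/4$}. For $z\le1/2$, the inequality $\cosh x-1\le x^2e^x/2$ gives
\[\Ebb\cosh(yL)-1\le zy^2\sum_{l\ge1}l^22^{-l}e^{l/4}\le24zy^2.\]
So \eqref{eq:cosh} yields $\Ebb[V\mid\tau]\le\exp(24\lambda y^2\cdot zW)$ on this event. We have $24\lambda y^2\le0.06k$ and $W\lambda y^2=kb^2r$. Using the binomial law of $zW$ and $e^x-1\le xe^x$,
\[\Ebb[V;\,z\le1/2]\le\exp\big(b^2r\cdot24k\,2^{-k-1}e^{0.06k}\big)\le e^{b^2r}\]
for large $k$. In all cases $V\le e^{br}\le e^{kW/100}$, so \eqref{eq:ztail} gives
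\[\Ebb[V;\,z>1/2]\le1/N_0\le b\le b^2r.\]
The last step uses $br\ge kW/200\ge1$. By \eqref{eq:chisq} and Jensen's inequality, $\Ebb D_e(Q_\omega\|U)\le\ln(e^{b^2r}+b^2r)\le2b^2r$.

\textbf{Case 2: $y>1/4$}. Let $n_w$ count the records with address $w$. Apply Jensen's inequality to \eqref{eq:chisq} over the multipliers only, and use $\cosh x\le e^x$ in \eqref{eq:cosh}. The entries of $\tau$ are independent, so
\[\Ebb[D_e(Q_\omega\|U)\mid\text{addresses}]\le\sum_w\ln\big(1-2^{-k-1}+2^{-k-1}e^{kbn_w}\big).\]
If $bn_w\le1/3$, the summand is at most $2^{-k}e^{k/3}\le2^{-k/2}$. Otherwise it is at most $kbn_w\le12k(bn_w-b\lambda)^2$, since $b\lambda\le1/6$. The count $n_w$ has mean $\lambda$ and variance at most $\lambda$. Hence
\[\Ebb D_e(Q_\omega\|U)\le W2^{-k/2}+12b^2r.\]
Finally, $b^2r=y\,b\lambda\,W\ge W/800\ge W2^{-k/2}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
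Fix $\Phi$. Call the \emph{target law} the joint law of a uniform block $(\omega,X)$ and of $Z=(\omega,\Phi(\omega,X))$. Under it, let $\alpha_i=\Ebb[X_i\mid Z,X^{i-1}]$. By Pinsker's inequality and the chain rule,
\begin{equation}\label{eq:alpha}
\sum_i\Ebb\alpha_i^2\le2\ln2\,\big(r-H(X\mid Z)\big)\le2\ln K.
\end{equation}

For the noisy guesses $Y$, define
\[\mu_i=\Ebb[\chi_i(\gamma)\mid\omega,Y^{i-1}],\qquad\nu_i=\Ebb[\chi_i(\gamma)\mid\omega,Y^i]=\frac{\mu_i+\beta Y_i}{1+\beta\mu_iY_i}.\]
The mean of $Y_i$ given $(\omega,Y^{i-1})$ is $\beta\mu_i$. Pinsker's inequality, the chain rule, and Lemma~\ref{lem:cover} give $\frac12\beta^2\sum_i\Ebb\mu_i^2\le13\beta^4r$. Since $\nu_i^2\le3(\mu_i^2+\beta^2)$, it follows that
\begin{equation}\label{eq:nu}
\sum_i\Ebb\nu_i^2\le81\beta^2r.
\end{equation}

\textbf{The coupling}. Draw $Z$ from its target law. Draw an independent uniform $\gamma$, and then draw $Y$ given $(\omega,\gamma)$ as above. For $i=1,\dots,r$ in turn, consider the maximal coupling of two signs with means $\alpha_i$ and $\beta\mu_i$. Using fresh randomness, draw $X_i$ from the conditional law of the first sign given that the second equals $Y_i$.

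The vector $X^i$ is produced from $(Z,Y^i)$ and independent coins. Moreover, $(\gamma,Y)$ depends on $Z$ only through $\omega$. Hence
\begin{equation}\label{eq:causal}
\Ebb[Y_i\mid Z,X^{i-1},Y^{i-1}]=\beta\mu_i,\qquad\Ebb[\chi_i(\gamma)\mid Z,X^i,Y^i]=\nu_i.
\end{equation}
By the first identity, the pair $(X_i,Y_i)$ follows the maximal coupling given $(Z,X^{i-1},Y^{i-1})$. In particular, $X_i$ has conditional mean $\alpha_i$, which is a function of $(Z,X^{i-1})$. So $(Z,X)$ has the target law. This proves (C1), and it shows that $Z=(\omega,\Phi(\omega,X))$ almost surely. Since $\gamma$ was drawn independently of $Z$, (C2) follows.

\textbf{The correlation}. By maximality and \eqref{eq:alpha},
\[\sum_i\Pbb(X_i\ne Y_i)=\frac12\sum_i\Ebb|\alpha_i-\beta\mu_i|\le\frac12\big(\sqrt{2r\ln K}+\beta r\big)\le3\cdot10^{-4}r.\]
The second identity in \eqref{eq:causal}, the Cauchy--Schwarz inequality, and \eqref{eq:nu} now give
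\[\Ebb\sum_i\chi_i(\gamma)X_i=\beta r-\sum_i\Ebb[\nu_i(Y_i-X_i)]\ge\beta r-\sqrt{81\beta^2r}\,\sqrt{12\cdot10^{-4}r}\ge\frac{\beta r}2.\qedhere\]
\end{proof}

\subsection{Long Blocks}
\begin{proof}[Proof of Lemma~\ref{lem:long}]
Let $(\omega,X)$ be uniform, and let $Z=(\omega,\Phi(\omega,X))$. For each character $v$ of $\Gamma$, let $n_v=|\{i:\chi_i=v\}|$ and $y_v=\sum_{i:\chi_i=v}X_i$. Write $y=(y_v)_v$.

\textbf{The vector $y$ has large entropy}. By orthogonality of characters, $\sum_vn_v^2=\Ebb_\Delta(\sum_i\chi_i(\Delta))^2$. If $z\le1/2$, then $\Ebb L^2\le3$. By (P), the second moment of $\sum_i\chi_i(\Delta)$ given $\tau$ is then at most $r+3k^2R\le4kr$. With \eqref{eq:ztail} and $r\ge4N^2$, we obtain
\[\Ebb\sum_vn_v^2\le4kr+r^2/N_0\le2r^2/N_0.\]

Let $\mathcal O=\{v:n_v\ge\sqrt r\}$. The characters outside $\mathcal O$ account for at most $N\sqrt r\le r/2$ labels, so $|\mathcal O|\ge r^2/(4\sum_vn_v^2)$ by Cauchy--Schwarz. Jensen's inequality gives $\Ebb|\mathcal O|\ge N_0/8$.

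Given $\omega$, the $y_v$ are independent. For $v\in\mathcal O$, no value of $y_v$ has probability above $n_v^{-1/2}\le r^{-1/4}$. Therefore $H(y\mid\omega)\ge\frac{N_0}{32}\log r$, and $H(y\mid Z)\ge2$.

\textbf{Some correlations are uncertain}. Estimate $y$ from $Z$ by rounding each $\Ebb[y_v\mid Z]$ to a nearest integer. Given $\omega$, the vector $y$ takes at most $2^r$ values, so by Fano's inequality the error probability is at least $1/r$. An error forces $|y_v-\Ebb[y_v\mid Z]|\ge1/2$ for some $v$. Thus $\sum_v\Ebb\Var(y_v\mid Z)\ge1/(4r)$.

Put $\varphi_\gamma=\sum_i\chi_i(\gamma)X_i=\sum_vy_vv(\gamma)$ and $\tilde\varphi_\gamma=\varphi_\gamma-\Ebb[\varphi_\gamma\mid Z]$. Parseval's identity gives $\frac1N\sum_\gamma\Ebb\tilde\varphi_\gamma^2\ge1/(4r)$. As $|\tilde\varphi_\gamma|\le2r$, we get $\frac1N\sum_\gamma\Ebb|\tilde\varphi_\gamma|\ge1/(8r^2)$.

\textbf{The tilt}. Let
\[\psi_\gamma=\tfrac12\big(\sgn\tilde\varphi_\gamma-\Ebb[\sgn\tilde\varphi_\gamma\mid Z]\big)\in[-1,1].\]
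Give $(\gamma,\omega,X)$ the density $1+\psi_\gamma$ with respect to the uniform law. Flipping the parity bit of $\gamma$ negates all guesses, and hence negates $\psi_\gamma$. So $\sum_\gamma\psi_\gamma=0$, which gives (C1). The identity $\Ebb[\psi_\gamma\mid Z]=0$ gives (C2). Under the new law, the mean of $\varphi_\gamma$ is
\[\frac1N\sum_\gamma\Ebb[\psi_\gamma\tilde\varphi_\gamma]=\frac1{2N}\sum_\gamma\Ebb|\tilde\varphi_\gamma|\ge\frac1{16r^2},\]
which is (C3).
\end{proof}

\subsection{The Lower Bounds in Theorems~\ref{thm:main} and~\ref{thm:hamming}}
Set $\beta^2=200\epsilon$ for log loss, and $\beta=50\epsilon$ for Hamming loss. For small $\epsilon_0$ we have $\beta^2\le10^{-8}$. The argument applies to $B$ and $B_n$ alike, and has three cases.

\textbf{Case 1: $\beta^2\ge1/N_0$}. Take $R$ as in Lemma~\ref{lem:short}. Then $m\le kW/(20\beta^2)$, which is at most the horizon $n$ allowed in the theorems. With $\rho=\beta/2$, Lemma~\ref{lem:reduction} gives normalized regret at least $1.25\epsilon$ whenever $\log K\le10^{-7}r$. The required memory therefore exceeds $10^{-7}r\ge10^{-7}kW/(200\beta^2)$. This has order $S\log S/\epsilon$ for log loss, and $S\log S/\epsilon^2$ for Hamming loss.

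\textbf{Case 2: $\beta^2<1/N_0$ and $\epsilon\ge N^{-13}$}. The required memory cannot decrease as $\epsilon$ decreases. Case 1 at $\beta^2=1/N_0$ shows that it is at least $N_0$. Since $\log(1/\epsilon)=O(S\log S)$ here, we have $N_0\ge S^{cS}\log(1/\epsilon)$.

\textbf{Case 3: $\epsilon<N^{-13}$}. Take $R=\lfloor\epsilon^{-1/6}/(5k)\rfloor$. Then $r\ge\epsilon^{-1/6}/10\ge4N^2$, and $m\le\epsilon^{-1/6}\le n$. For $\rho=1/(16r^3)$ we have $\rho/20\ge\rho^2/40>\epsilon$. By Lemmas~\ref{lem:reduction} and~\ref{lem:long}, the required memory exceeds $\frac{N_0}{32}\log r-2\ge S^{cS}\log(1/\epsilon)$. \qed

\section{Proofs: SPAs with Optimal Memory}\label{app:upper}
\subsection{The Dictionary SPA}
\begin{proof}[Proof of Lemma~\ref{lem:dictionary}]
The state consists of the part of the block read so far, the index of the block within its phase, and $O(S\log m)$ vectors of $O(\log m)$ bits each. This gives the memory bound. By the assumption on $m$, both $\Lambda$ and $|\Dcal|$ are $O(S^3)$.

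Fix a reference in $\Fcal_S^m$, with prediction vector $\theta_s$ in state $s$. On any block it acts as a member $p'$ of $\Fcal_S^m$, namely itself with another initial state. Let $n_s$ be its number of visits to $s$ in the block. The outer mixture costs one bit per block.

\textbf{Part I}. Consider a full block, and let $p$ be the least-loss member chosen after it. Let $p_t$ and $p'_t$ be the two prediction vectors at time $t$, and put $h=\sum_t\hel(p_t,p'_t)$. The normalizer of the geometric mean is $1-\frac12\hel(p_t,p'_t)$. So the loss of part I is at most
\[\frac{\ell_p+\ell_{p'}}2+\sum_t\log\Big(1-\frac12\hel(p_t,p'_t)\Big)+2\Lambda\le\ell_{p'}-\frac h2+2\Lambda.\]
If $h>4\Lambda$, part I has no regret on the block. Otherwise, call the block \emph{informative}. For each $s$, one of the vectors $v$ added after an informative block satisfies
\begin{equation}\label{eq:informative}
n_s\hel(\theta_s,v)\le4\Lambda.
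\end{equation}
Indeed, the nearest of these vectors to $\theta_s$ is at least as near as $p_t$, at each of the $n_s$ visits.

\textbf{Part II}. Consider any block, full or partial. Use the reference's transition function and current state, at a cost of $O(S\log S)$ bits. An unvisited state costs $O(\log S)$ bits, with $d=0$.

For a visited state $s$, let $\hat\theta$ be the empirical distribution of the $n_s$ symbols read there. Choose $J=2^j$ with $n_s\le J<2n_s$. Put $u_a=\lceil\sqrt{J\hat\theta_a}\,\rceil$ and $w_a=u_a^2/J$, and let $\theta'$ be proportional to $w$. Then $0\le w_a-\hat\theta_a\le2u_a/J$. Applying $\ln x\le x-1$ twice, and summing over the $a$ with $u_a>0$,
\[D_e(\hat\theta\|\theta')\le\sum_a\Big(\hat\theta_a\ln\frac{\hat\theta_a}{w_a}+w_a-\hat\theta_a\Big)\le\sum_a\frac{(w_a-\hat\theta_a)^2}{w_a}\le\frac{4A}{n_s}.\]
Using $\theta'$ in place of $\theta_s$ therefore changes the loss by at most
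\begin{equation}\label{eq:fit}
O(1)-n_sD(\hat\theta\|\theta_s)\le O(1)-n_s\hel(\hat\theta,\theta_s).
\end{equation}

For any $v\in\Dcal$, the vector $\theta'$ arises from an offset with $|d_a|\le1+\sqrt{2n_s\hel(\hat\theta,v)}$. Since $\hel(\hat\theta,v)\le2\hel(\hat\theta,\theta_s)+2\hel(\theta_s,v)$, the cost of choosing $(v,j,d)$ is
\[O\Big(\log S+\log\big(1+n_s\hel(\hat\theta,\theta_s)\big)+\log\big(1+n_s\hel(\theta_s,v)\big)\Big).\]
The middle term is absorbed by \eqref{eq:fit}, because $C\log(1+x)-x$ is bounded above. The regret of part II on the block is thus
\begin{equation}\label{eq:partII}
O\Big(S\log S+\sum_s\log\big(1+n_s\min_{v\in\Dcal}\hel(\theta_s,v)\big)\Big).
\end{equation}

\textbf{Summing over a phase}. Let $n_s^*$ be the maximum of $1$ and the values of $n_s$ in the earlier informative blocks of the phase. By \eqref{eq:informative}, and because $\hel\le2\le4\Lambda$, we have $\min_{v\in\Dcal}\hel(\theta_s,v)\le4\Lambda/n_s^*$. The $s$th summand in \eqref{eq:partII} is therefore at most
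\[O(\log S)+\max\{0,\log(n_s/n_s^*)\}.\]
Over the informative blocks of a phase, the last terms telescope to at most $\log m$.

So the regret is $O(S\log S)$ per full block, plus $O(S\log m)$ per phase. A final partial block costs $O(S\log m)$ by \eqref{eq:partII}. There are at most $1+n/(m\log m)$ phases. Adding the $O(n/m)$ cost of restricting to $\Fcal_S^m$ completes the proof.
\end{proof}

\subsection{The Upper Bounds in Theorems~\ref{thm:main} and~\ref{thm:hamming}}
Below, $C_1$ is a large constant, and $S_0$ and $C$ are chosen after it. We show that the regret is at most $\epsilon n$ for all $n$ in the stated range, which bounds both $B$ and $B_n$.

\textbf{Log loss}. Construction~\ref{con:restart} has regret $O((n/m+1)\Lambda)$. With $m=\lceil C_1S\log(S/\epsilon)/\epsilon\rceil$, this is at most $\epsilon n$ for $n\ge CS\log(S/\epsilon)/\epsilon$. The construction can be implemented in two ways.
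\begin{enumerate}
\item Store the current block, in $O(m)$ bits. This is $O(S\log S/\epsilon)$ when $\epsilon\ge1/S$.
\item For each of the $S^{AS+1}$ pairs of a transition function and an initial state, store the current state and the $AS$ state--symbol counts within the block. These determine the mixture, and take $S^{O(S)}\log(1/\epsilon)$ bits.
\end{enumerate}
If $\epsilon<2^{-S^2}$, the second figure is below $1/\epsilon$ for large $S$.

It remains to obtain $O(S\log S/\epsilon)$ bits for $2^{-S^2}\le\epsilon<1/S$. Apply Lemma~\ref{lem:dictionary} with $m=\lceil C_1S\log S/\epsilon\rceil$. The regret is at most $\epsilon n$ in the same range of $n$. Since $m\le\epsilon^{-3}$, we have $S\log^2m=O(S/\epsilon)$, and the memory is $O(m)$.

\textbf{Hamming loss}. The loss is linear in the predictions, so it suffices to compete with the $N'\le2^SS^{2S+1}$ machines that guess deterministically. Exponential weights, tuned for horizon $m$, has regret at most $\sqrt{(m/2)\ln N'}$ over any $m$ or fewer rounds \cite[Theorem~2.2]{CL06}. Restart it every $m=\lceil2\epsilon^{-2}\ln N'\rceil$ symbols. The regret is at most $\lceil n/m\rceil\epsilon m/2\le\epsilon n$ for $n\ge m$. The two implementations above give $O(S\log S/\epsilon^2)$ and $S^{O(S)}\log(1/\epsilon)$ bits. \qed

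\section{Proofs: Randomized SPAs}\label{app:random}
\subsection{Random-Scale Selection}
\begin{proof}[Proof of Lemma~\ref{lem:select}]
Set $u_e(i)=0$ for $i\notin[T]$, and first fix $j$. Extend the marks to an i.i.d.\ process on $\mathbb Z$, and run the counter backward to match. Define the leader at every time from the last complete sweep of this two-sided process. It agrees with the actual leader after the first $2R$ marks at positive times. The change therefore costs at most $2R/\alpha$ in expectation.

\textbf{Reduction to an estimation error}. Let $G$ be geometric on $\{1,2,\dots\}$ with parameter $\alpha$, and put $\bar u_e(s)=\Ebb u_e(s+G)$. Let $\Ebb^s$ denote expectation given that round $s$ is marked. Let $e_s$ be the leader just after that round. Splitting according to the last mark before each round, the expected total loss is $\sum_s\Ebb^s\bar u_{e_s}(s)$. The terms with $s\le0$ sum to at most $\Ebb G=1/\alpha$, and those with $s>T$ vanish.

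Let $\hat u_e(s)$ be the average score of $e$ in the last sweep completed by the end of round $s$. The leader $e_s$ minimizes it. So for any expert $e^*$,
\[\bar u_{e_s}(s)\le\bar u_{e^*}(s)+2\max_e|\hat u_e(s)-\bar u_e(s)|.\]
Also $\sum_s\bar u_{e^*}(s)=\sum_iu_{e^*}(i)$. By Cauchy--Schwarz, the expected regret given $j$ is at most
\begin{equation}\label{eq:select}
\frac{2R+1}\alpha+2\sqrt{T\,\mathcal E_j},\qquad\mathcal E_j:=\sum_e\sum_{s\in\mathbb Z}\Ebb^s|\hat u_e(s)-\bar u_e(s)|^2.
\end{equation}

\textbf{The estimation error}. Under $\Ebb^s$, the counter is uniform and independent of the backward gaps $G_1,G_2,\dots$ between marks. These gaps are independent copies of $G$. Hence
\[\hat u_e(s)=\frac1M\sum_{l=1}^Mu_e(s-H_l),\]
where the $H_l$ are $M$ consecutive partial sums of the gaps, each with fewer than $2R$ terms. Their joint law does not depend on $s$.

Let $\phi(\vartheta)=\Ebb e^{\mathrm i\vartheta G}$, and define
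\[F_{j,e}(\vartheta)=\Ebb\Big|\frac1M\sum_le^{-\mathrm i\vartheta H_l}-\phi(\vartheta)\Big|^2\le4,\qquad|\vartheta|\le\pi.\]
If $\mathcal U_e$ is the Fourier transform of $u_e$, Plancherel's identity gives
\[\mathcal E_j=\sum_e\frac1{2\pi}\int_{-\pi}^\pi|\mathcal U_e(\vartheta)|^2F_{j,e}(\vartheta)\,d\vartheta.\]

For low frequencies, use $|e^{\mathrm ix}-1|\le|x|$, and $x^2\le2x$ on $[0,2]$. This gives
\[F_{j,e}(\vartheta)\le2|\vartheta|\big(\Ebb\max_lH_l+\Ebb G\big)\le4R|\vartheta|/\alpha.\]
For high frequencies, note that $\alpha\le1/2$, so
\[|\phi(\vartheta)|=\frac{\alpha}{\sqrt{\alpha^2+4(1-\alpha)\sin^2(\vartheta/2)}}\le\frac{3\alpha}{|\vartheta|}.\]
For $l\ne l'$ we have $|\Ebb e^{\mathrm i\vartheta(H_l-H_{l'})}|=|\phi(\vartheta)|^{|l-l'|}\le|\phi(\vartheta)|$. Therefore
\[F_{j,e}(\vartheta)\le2\Big(\frac1M+|\phi(\vartheta)|\Big)+2|\phi(\vartheta)|^2\le\frac2M+\frac{12\alpha}{|\vartheta|}.\]

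Together, these bounds give $F_{j,e}(\vartheta)\le14/M$ unless $\alpha/(RM)<|\vartheta|<M\alpha$. The exceptional intervals are disjoint for different $j$. So the average of $F_{j,e}(\vartheta)$ over $j\in[M]$ is at most $18/M$, for every $\vartheta$. Since $\sum_iu_e(i)^2\le T$, the average of $\mathcal E_j$ is at most $18NT/M\le\delta^2T/4$. Averaging \eqref{eq:select} over $j$ and applying Jensen's inequality proves the lemma.
\end{proof}

\subsection{The Upper Bound in Theorem~\ref{thm:random}}
Let $\eta=\epsilon/5$, $L=\lceil\eta^{-1}\log(2A/\eta)\rceil$, and $m=\lceil\eta^{-1}\log S\rceil$. An \emph{expert} is a transition function on $[S]$, together with costs $\kappa(s,a)\in\{0,\dots,L\}$ satisfying $\sum_a2^{-\eta\kappa(s,a)}\le1$ for each $s$. There are $N\le(S(L+1))^{AS}$ experts.

Every $p\in\Fcal_S$, with prediction vectors $\theta_s$, is approximated by the expert with the same transitions and with costs
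\[\kappa(s,a)=\Big\lceil\frac1\eta\log\frac{1+\eta}{\theta_s(a)+\eta/A}\Big\rceil.\]
These satisfy $\eta\kappa(s,a)\le\log(1/\theta_s(a))+3\eta$.

A round is a block of $m$ symbols. Let $u_e(i)$ be the least total cost of expert $e$ on block $i$, over its $S$ initial states, divided by $Q=mL$. It is computed by keeping a current state and an accumulated cost for each initial state. This takes $O(S\log(S/\epsilon))$ bits.

The same registers let us follow an expert. For a prefix $x$ of the block, let $w(x)$ be the sum over initial states of $2^{-\eta\cdot(\text{cost of }x)}$. Predict $a$ with probability proportional to $w(xa)$. Since $\sum_aw(xa)\le w(x)$, and $w=S$ on the empty prefix, the log loss on block $i$ is at most $\eta Qu_e(i)+\log S$.

Run Construction~\ref{con:select} with $\delta=1/L$, with one set of registers for the leader and one for the observed expert. By Lemma~\ref{lem:select}, the expected regret after $T$ blocks is at most
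\[3\eta mT+\eta Q\delta T+T\log S+O_{S,\epsilon}(1)\le\epsilon mT+O_{S,\epsilon}(1).\]
A partial block adds a bounded amount. The memory is $O(S\log(S/\epsilon))+O(\log(NQ/\delta))=O(S\log(S/\epsilon))$. \qed

\subsection{The Lower Bound in Theorem~\ref{thm:random}}
Let $q$ be a randomized $K$-state SPA with asymptotic regret at most $\epsilon<1/4$ on every sequence. After unreachable states are removed, all its predicted probabilities are positive; otherwise its regret would be infinite on some sequence. Its normalized regret is then bounded above. By the reverse Fatou lemma, its expected normalized regret has limit superior at most $\epsilon$ on every random sequence.

In this subsection, let $W=2^k$ with $3W\le S<6W$. We use two sources. Each draws a parameter once, and then emits i.i.d.\ records from a member of $\Fcal_S$.

Let $s$ be the state of $q$ at the start of a record. Given the parameter, the record is independent of $s$. Let $\bar q_s(x)$ be the expected product of the probabilities that $q$ assigns along a record $x$, starting from $s$. This is a probability distribution in $x$. By Jensen's inequality, the expected loss of $q$ on $x$ is at least $\log(1/\bar q_s(x))$.

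\textbf{Random table}. Let $\tau:\{0,1\}^k\to\{0,1\}^k$ be uniform. A record is $(w,\tau(w))$ with $w$ uniform. A machine with at most $3W$ states has loss $k$ per record. The expected loss of $q$ per record is at least
\[H(w,\tau(w)\mid s)\ge k+\frac{H(\tau\mid s)}W\ge2k-\frac{\log K}W.\]
If $\log K\le kW/2$, the expected regret per symbol would be at least $1/4$. Hence $\log K>kW/2$.

\textbf{Random biases}. Let $\theta$ be uniform on $[0,1]^W$. A record is a uniform $w\in\{0,1\}^k$ followed by a $\mathrm{Bernoulli}(\theta_w)$ bit. This needs at most $2W$ states. Let $\hat\theta_w=\bar q_s(1|w)$ and $\sigma^2=\frac1W\sum_w\Ebb(\theta_w-\hat\theta_w)^2$.

By Pinsker's inequality, the expected excess loss per record is at least $2\sigma^2\log e$. The Gaussian maximum-entropy bound gives $\log K\ge I(\theta;s)\ge-\frac W2\log(2\pi e\sigma^2)$. So the excess is at least $K^{-2/W}/6$ on every record. It follows that
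\[\log K\ge\frac W2\log\frac1{6(k+1)\epsilon}.\]

Averaging the two bounds gives $\log K\ge\frac W4\log\frac{2^k}{6(k+1)\epsilon}\ge cS\log(S/\epsilon)$. \qed

\end{document}
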